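\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ad}{\operatorname{Ad}}
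\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Visible actions on complex manifolds]
{Visible actions of compact Lie groups on complex manifolds:
classification and algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the complex manifolds on which a complex reductive
group acts so that its compact real form acts strongly visibly in the sense of
T.~Kobayashi. No K\"ahler, Stein or algebraic structure is assumed. Every such
manifold is a quotient $Y/\Gamma$ of a smooth algebraic variety by a commutative
group. In the compact case $Y$ is a spherical variety, and the possible quotients
are read off from its colored fan. Conversely, the quotients which are defined
over $\R$ are strongly visible. We also prove that a compact complex manifold
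with non-zero Euler characteristic is algebraic as soon as a Borel subgroup has
an open orbit in it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the classification of visible actions of compact Lie groups.
A.~Sasaki \cite{Sa} showed that a complex nilpotent orbit is visible exactly when
it is spherical. We ask what becomes of this equivalence on a complex manifold
which is not given as an algebraic variety. The answer is
\begin{center}
``visible manifolds $=$ spherical varieties modulo commutative groups'',
\end{center}
up to a reality condition and, in the non-compact case, a twist of Whittaker type.

Let a compact connected Lie group $K$ act holomorphically on a connected complex
manifold $D$. The action is \textit{strongly visible} if one can find a real
submanifold $S$, the \textit{slice}, and an anti-holomorphic diffeomorphism
$\sigma$ of $D$ with
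\begin{gather}
D=K\cdot S, \tag{V.1}\label{V1}\\
\sigma(x)=x\quad (x\in S), \tag{S.1}\label{S1}\\
\sigma(x)\in K\cdot x\quad (x\in D). \tag{S.2}\label{S2}
\end{gather}
This is the definition used in \cite{Sa}. Kobayashi's original one \cite{Ko1}
asks for these conditions only on a non-empty invariant open subset; we then say
\textit{strongly visible in the wide sense}. The notion owes its interest to the
propagation theorem \cite{Ko1,Ko2}, by which multiplicity-freeness passes from
the fibers of a holomorphic vector bundle to its sections.

Let $G$ be the complexification of $K$, and $B$ a Borel subgroup with Lie algebra
$\fb$. We call $D$ \textit{spherical} if $\fb\cdot x=T_xD$ for some $x\in D$. We
call $D$ a \textit{$G$-manifold} if the action extends holomorphically to $G$.
Linear spaces, flag varieties and nilpotent orbits are $G$-manifolds, and so is
every compact $D$.

After the case-by-case classifications, of which \cite{Sa} is one, Y.~Tanaka
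\cite{Ta} proved that smooth spherical algebraic varieties are strongly visible
in the wide sense. In the opposite direction, algebraicity is known under
additional hypotheses. Huckleberry--Wurzbacher \cite{HW} treated compact K\"ahler
manifolds, and Akhiezer--Heinzner \cite{AH} and Akhiezer--P\"uttmann \cite{AP}
treated Stein spaces. These works rely on a momentum map or on holomorphic
functions. A visible manifold may have neither: $U(2)$ acts strongly visibly on
the Calabi--Eckmann manifold $S^3\times S^3$ (Example \ref{ex:CE}). Without such
hypotheses, the closest results known to us are those of Ishida--Karshon
\cite{IK} and Ishida \cite{Is}, in which $K$ is a torus.

Our first result holds for every complex manifold. It requires no compatibility
between $\sigma$ and an automorphism of $K$.

\begin{Theorem}
\label{thm:spherical}
If an anti-holomorphic diffeomorphism of a non-empty invariant open subset of $D$
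preserves each $K$-orbit, then $D$ is spherical.
\end{Theorem}

By a \textit{presentation} of a $G$-manifold $D$ we mean a $G$-equivariant
isomorphism $D\simeq Y/\Gamma$ with the following properties.
\begin{enumerate}
\item[(P.1)] $Y$ is a smooth irreducible algebraic variety, separated and locally
of finite type, with an algebraic action of $G\times A$. Here $A$ is a
commutative linear algebraic group acting faithfully.
\item[(P.2)] $\Gamma$ is a closed complex Lie subgroup of $A$ acting freely and
properly on $Y$. It is Zariski dense and contains no non-trivial algebraic
subgroup.
\item[(P.3)] $B\times\Gamma$ has an open orbit in $Y$.
\end{enumerate}

\begin{Theorem}[see Theorem \ref{thm:model}]
\label{thm:structure}
Let $D$ be a $G$-manifold on which $K$ acts strongly visibly. Then $D$ has a
presentation $Y/\Gamma$. If $D$ is compact, then $A$ is diagonalizable and $Y$ is
a spherical variety, of finite type, for $G\times A^\circ$.
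\end{Theorem}

Proposition \ref{prop:fan} describes the pairs $(Y,\Gamma)$ with compact quotient
in terms of the colored fan of $Y$. For non-compact $D$ the group $A$ can have a
unipotent part. This happens for manifolds built from Whittaker models (Example
\ref{ex:whittaker}).

For the converse, let $\wt\sigma$ be the conjugation of $G$ with respect to a
normal (that is, split) real form, chosen to preserve $K$ and $B$. A
\textit{normal real structure} on $D$ is an anti-holomorphic involution $\sigma$
which has a fixed point and satisfies
$\sigma(k\cdot x)=\wt\sigma(k)\cdot\sigma(x)$. The involutions used in \cite{Sa}
are of this kind. A presentation is \textit{defined over $\R$} if $Y$ and $A$
have real structures, compatible with $\wt\sigma$ and with the action, such that
$\Gamma$ is stable and $Y$ has a real point.

\begin{Theorem}
\label{thm:real}
If $D$ is spherical and has a normal real structure $\sigma$, then $K$ acts
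strongly visibly, with slice $D^\sigma$. The $G$-manifolds which are strongly
visible with respect to a normal real structure are exactly those having a
presentation defined over $\R$.
\end{Theorem}

Thus the classification is exact for normal real structures. For other $\sigma$,
Theorem \ref{thm:structure} gives a necessary condition.

The same method proves an algebraicity theorem in which $\sigma$ does not appear.
It extends the theorem of Ishida--Karshon from tori to all reductive groups. For
non-zero Euler characteristic, it removes the K\"ahler hypothesis from the
algebraicity result of Huckleberry--Wurzbacher.

\begin{Theorem}
\label{thm:algebraic}
Let $D$ be compact, with Euler characteristic $\chi(D)\neq0$. If $B$ has an open
orbit in $D$, then $D$ is equivariantly biholomorphic to a complete spherical
algebraic $G$-variety.
\end{Theorem}

Combining these results, we obtain:

\begin{Corollary}
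\label{cor:equivalent}
For a compact connected complex manifold $D$ with $\chi(D)\neq0$ and a
holomorphic $K$-action, the following are equivalent:
\begin{enumerate}
\item[(i)] The action is strongly visible.
\item[(ii)] The action is strongly visible in the wide sense.
\item[(iii)] $B$ has an open orbit in $D$.
\item[(iv)] $D$ is a complete spherical algebraic $G$-variety.
\end{enumerate}
\end{Corollary}

The implication (iv) $\Rightarrow$ (ii) is Tanaka's theorem, and the main point
is (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). The condition on $\chi(D)$ cannot
be dropped (Examples \ref{ex:CE} and \ref{ex:serre}).

The idea of the proof of Theorem \ref{thm:structure} is as follows. The map
$\sigma$ forces the normal space to each $G$-orbit to be a multiplicity-free
space. Linearization then attaches an affine variety to the orbit. These
varieties glue algebraically, because the exponential of a function with a
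singularity is never meromorphic.

Section \ref{sec:prelim} collects consequences of the local structure theorem.
Section \ref{sec:spherical} proves Theorem \ref{thm:spherical}, and Section
\ref{sec:model} constructs the presentation. Section \ref{sec:compact} treats
compact manifolds and completes the proofs of Theorems \ref{thm:structure} and
\ref{thm:algebraic}. Theorem \ref{thm:real}, Corollary \ref{cor:equivalent} and
the examples are in Section \ref{sec:real}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Lie algebras are denoted by German letters, and identity components by $H^\circ$.
We fix a $\wt\sigma$-stable maximal torus $T\subset B$ such that $T\cap K$ is a
maximal torus of $K$, and write $B=UT$. A parabolic subgroup $P\supset B$ is
written $U_PL$, with Levi subgroup $L\supset T$. For $x\in D$ we put
\[
V_x:=T_xD/\g\cdot x .
\]

A point is \textit{principal} for a compact group if it has principal orbit type.
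On a connected manifold such points form a dense open set with connected orbit
space, and every isotropy group contains a conjugate of the principal one.

A complex module of a compact connected group is \textit{spherical} if a Borel
subgroup of the complexification has an open orbit. Equivalently, the polynomial
ring is multiplicity-free \cite{VK}. Such a module has no non-constant invariant
holomorphic polynomial. Hence it has no non-zero fixed vector, and $0$ lies in
the closure of each orbit of the complexified group.

The complement of a proper analytic subset of a connected complex manifold is
connected. So an open orbit of a connected complex Lie group is unique and dense.
For colors, valuation cones, colored fans and toroidal embeddings we refer to
\cite{Ti}.

\subsection{Local structure theorem}

\begin{fact}[\cite{BLV,Kn,Ti}]
\label{fact:LST}
Let $X$ be a homogeneous algebraic $G$-variety. There are a parabolic subgroup
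$P=U_PL$, an algebraic subgroup $L_0$ with $[L,L]\subset L_0\subset L$, and an
irreducible $L$-stable subvariety $\Sigma\simeq L/L_0\times\Sigma_0$, with
trivial action on $\Sigma_0$, such that $U_P\times\Sigma\to X$ is an open
embedding. There is also an equivariant map from $X$ to the projective space of a
simple module, such that the stabilizer of the lowest weight line is opposite to
$P$ and the points of $\Sigma$ have non-zero lowest weight component.

If $X$ is spherical, then $\Sigma_0$ is a point. In a smooth complete toroidal
embedding $\ol X$, the complement $\cU$ of the closures of the colors is
$U_P\times\ol\Sigma$, for a suitable choice of $\Sigma$. Here $\ol\Sigma$ is a
toric variety whose fan is supported on the valuation cone, and each $G$-orbit
meets $\ol\Sigma$ in one $L$-orbit.
\end{fact}

Choose a real one-parameter subgroup $a(t)\subset\exp(i\fk)$ in the center of $L$
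such that $\Ad a(t)$ contracts $\fu_P$ as $t\to+\infty$. The next lemma is
essentially known (cf.\ \cite{Pa}).

\begin{lemma}
\label{lem:principal}
Let $y\in\Sigma$ and $y_t=a(t)y$. For large $t$ we have:
\begin{enumerate}
\item $T_{y_t}X=\fk\cdot y_t+T_{y_t}\Sigma$;
\item $K_{y_t}=K\cap L_0$, and $y_t$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\fk\cap\fl^\perp$ under $\Ad a(t)^{-1}$ tends to $\fu_P$. This
gives (1).

Let $k_n\in K$ fix $y_{t_n}$, where $t_n\to\infty$. In the projective space of
Fact \ref{fact:LST}, the points $y_{t_n}$ tend to the lowest weight line. So
$k_n$ approaches $K\cap L$. Write $k_n=u_nl_nu_n^-$ with $u_n\in U_P$, $l_n\in L$
and $u_n^-$ in the opposite unipotent radical. With $|u|:=\|\log u\|$, both
$|u_n|$ and $|u_n^-|$ are comparable to the distance from $k_n$ to $K\cap L$. For
$a=a(t_n)$ we have
\[
(a^{-1}u_na)\,l_n\,(a^{-1}u_n^-a)\,y=y .
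\]
The $U_P$-coordinate of $l_n(a^{-1}u_n^-a)y$ has size $o(|u_n^-|)$. Hence
$|u_n|\le|a^{-1}u_na|=o(|u_n|)$. So for large $n$ we get $k_n\in K\cap L$, and
then $k_n\in L_0$. Finally, $K\cdot\Sigma$ has interior points by (1), and
$K\cap L_0$ fixes $\Sigma$. Thus $K\cap L_0$ is the principal isotropy group.
\end{proof}

The proof of (1) works in any $G$-manifold having an open subset
$U_P\times\Sigma$ with $\Sigma$ stable under $L$. We also note that, for an
algebraic group $L_1$ between $[L,L]$ and $L$,
\begin{equation}
\label{eq:borel}
\begin{gathered}
2\dim_\C(B\cap L_1)=\dim(K\cap L_1)+\operatorname{rank}(K\cap L_1),\\
\pi_0(B\cap L_1)\simeq\pi_0(K\cap L_1).
\end{gathered}
\end{equation}

\subsection{Spherical subgroups which need not be algebraic}

Let $Z$ be a spherical homogeneous $G$-manifold. The map $x\mapsto\g_x$ sends $Z$
onto an orbit $X$ in a Grassmannian, and $X$ is algebraic and spherical. We apply
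Fact \ref{fact:LST} to $X$.

\begin{lemma}
\label{lem:subgroup}
Let $x\in Z$ lie over $\Sigma$. Put $H=G_x$ and $N=N_G(\h)$.
\begin{enumerate}
\item The open $B$-orbit of $Z$ is the preimage of that of $X$.
\item $[L,L]\subset H^\circ$ and $N=(T\cap L_0)H^\circ$. In particular
$N/H^\circ$ is commutative, and the $G$-invariant holomorphic vector fields on
$Z$ commute.
\item One can choose $x$ so that $K\cap N=K\cap L_0$ and
$T_xZ=\fk\cdot x+\fl\cdot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether the $B$-orbit of a point is open depends only on its isotropy subalgebra.
This gives (1), for $G/H^\circ$ as well as for $Z$. Hence the solvable group
$B\cap N=B\cap L_0$ maps onto $N/H^\circ$. The perfect group $[L,L]\subset N$
then maps trivially, and (2) follows. Part (3) follows from Lemma
\ref{lem:principal} and $\mathfrak n\subset\fl+\h$.
\end{proof}

We call a point as in (3) \textit{adapted}. It is principal in $Z$, because
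$K_x\subset L$ acts trivially on $\fl\cdot x$.

\section{Sphericity of visible actions}
\label{sec:spherical}

In this section $\sigma$ is an anti-holomorphic diffeomorphism of $D$ satisfying
\eqref{S2}. Given $x\in D$, we choose $k\in K$ with $k\sigma(x)=x$. Let $\tau$ be
the differential of $k\sigma$ at $x$. It is anti-linear and preserves
$\fk\cdot x$, hence also $\g\cdot x$.

\subsection{Normal spaces}

\begin{lemma}
\label{lem:normal}
For every $x$, the $K_x^\circ$-module $V_x$ is spherical. If $x$ is principal,
then $V_x=0$ and $\tau$ acts trivially on $T_xD/\fk\cdot x$.
\end{lemma}

\begin{proof}
By the slice theorem, a homogeneous $K_x$-invariant real polynomial on
$T_xD/\fk\cdot x$ is the leading Taylor term of a $K$-invariant function near
$K\cdot x$. This function is $\sigma$-invariant, so the polynomial is
$\tau$-invariant. The same then holds on the quotient $V_x$.

We now follow Faraut--Thomas \cite{FT}. Put $\iota f=\ol{f\circ\tau}$ for
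$f\in\C[V_x]$. Let $f_j$ be an orthonormal basis of a finite-dimensional
$K_x$-submodule. Then $\sum|f_j|^2=\sum|\iota f_j|^2$, and polarization shows
that $\iota$ preserves the submodule. Suppose that $\phi$ is an isomorphism
between two distinct irreducible submodules. Then $\iota$ preserves both of them
and the graph of $c\phi$, so $\ol c\,\iota\phi=c\,\phi\iota$ for all $c\in\C$.
This is absurd. Hence $\C[V_x]$ is multiplicity-free for $K_x$.

Its multiplicities for $K_x^\circ$ are therefore bounded. Two independent highest
weight vectors of the same weight would give unbounded multiplicities, by taking
monomials in them. So $V_x$ is spherical. At a principal point $K_x$ acts
trivially on $T_xD/\fk\cdot x$, and the last assertions follow.
\end{proof}

\subsection{Levi forms of a principal orbit}

Let $x$ be principal and put $\h=\g_x$, so that $T_xD=\g/\h$. Let $J$ be the
complex structure. Take $\xi\in\fk^*$ whose complex linear extension vanishes on
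$\h$, and put
\[
E=\fk\cdot x,\qquad R=\fk_\xi\cdot x .
\]
Let $C\subset K$ be a closed subgroup which normalizes $\h$ and fixes $\xi$. It
acts on $\g/\h$. We indicate $C$-fixed subspaces by a prime.

\begin{lemma}
\label{lem:levi}
We have $\fk_x\subset\fk_\xi$ and, with real dimensions,
\[
\dim(\g/\h)'-\dim(R'+JR')=\dim E'-\dim R' .
\]
\end{lemma}

\begin{proof}
The covector $\operatorname{Im}\xi$ vanishes on $E$. Since $x$ is principal, it
is the differential of a $K$-invariant function $f$ defined near $K\cdot x$. With
a suitable normalization of $d^c$, the restriction of $d^cf$ to the orbit is the
invariant $1$-form given by $\xi$. Hence $K_x$ fixes $\xi$. Moreover, the
$(1,1)$-form $\omega=(dd^cf)_x$ satisfies
$\omega(Z_1\cdot x,Z_2\cdot x)=\pm\xi([Z_1,Z_2])$ for $Z_j\in\fk$. So
$\omega|_E$ is $C$-invariant with kernel $R$. Since $f\circ\sigma=f$, we have
$\tau^*\omega=-\omega$.

Put $F=E\cap JE$, let $F^\perp$ be its orthogonal in $E$, and put
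$Q=F\cap F^\perp$. All three are $\tau$-stable, and $Q$ is $J$-stable. For
$u\in E$ we have $\tau Ju-Ju\in E$ by Lemma \ref{lem:normal}. Therefore
$\tau u+u\in F$. For $v\in F^\perp$ it follows that
\[
-\omega(v,u)=\omega(\tau v,\tau u)=-\omega(\tau v,u),
\]
that is, $\tau v-v\in R$. As $\tau v+v\in Q$, we obtain $F^\perp=Q+R$. If
$v\in Q$, we apply this to $v$ and to $Jv$. We find $\tau v-v\in R\cap F$ and
$\tau v+v\in J(R\cap F)$. Thus
\[
F^\perp=Q+R,\qquad Q=(R\cap F)+J(R\cap F).
\]

These identities do not involve $\tau$, and they pass to the $C$-fixed subspaces.
Put $d=\dim E'-\dim F'$ and $e=\dim(R\cap F)'$. Then
\begin{gather*}
d+e=\dim(F^\perp)'=\dim Q'+\dim R'-e,\\
\dim Q'=2e-\dim(R\cap JR)' .
\end{gather*}
Hence $\dim(R'+JR')=\dim R'+d$. On the other hand $\g/\h=E+JE$ gives
$\dim(\g/\h)'=\dim E'+d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spherical}}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
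We may assume that $\sigma$ is defined on $D$. Passing to a finite cover of $K$,
we may also assume that $\C[G]$ is factorial. Let $\h$ be the isotropy subalgebra
of a principal point. Let $\wt H$ be the smallest algebraic subgroup whose Lie
algebra contains $\h$. It is connected and $[\wt\h,\wt\h]\subset\h$. So it
normalizes $\h$ and acts trivially on $\wt\h/\h$.

Apply Fact \ref{fact:LST} to $X=G/\wt H$. Put $T_0=(T\cap L_0)^\circ$ and
$C=T_0\cap K$. Let $G'$ be the centralizer of $T_0$. The component $X'$ of
$X^{T_0}$ which contains $\Sigma$ is a $G'$-orbit.

\textit{Step 1: a regular covector.} The roots of $G'$ lie in the rational span
of the characters of $L/L_0$. Choose such a character $\lambda$ orthogonal to
none of these roots, and view it as a function on $U_P\Sigma$. Its lift to $G$ is
a quotient of two coprime regular functions. They are eigenfunctions of
$P\times\wt H$, with the same character of $\wt H$, and have no zero over
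$\Sigma$. They define equivariant maps $y\mapsto[w_j(y)]$, $j=1,2$, from $X$ to
projective spaces of simple modules. Using $K$-invariant inner products, put
\[
\xi(y)(Z)=\frac{\langle Zw_1(y),w_1(y)\rangle}{i\,\|w_1(y)\|^2}
-\frac{\langle Zw_2(y),w_2(y)\rangle}{i\,\|w_2(y)\|^2}\qquad(Z\in\g).
\]
Then $\xi:X\to\fk^*\simeq\fk$ is real analytic and $K$-equivariant, and $\xi(y)$
vanishes on $\g_y$. For $y\in\Sigma$, the lines $[w_j(a(t)y)]$ tend to the lowest
weight lines. So $\xi(a(t)y)$ tends to $\pm i\lambda$, which is regular in
$\fk'$. Call $y\in X'$ \textit{good} if $y\in U_P\Sigma$ and $\xi(y)$ is regular
in $\fk'$. By analyticity, good points are dense in $X'$.

Near a principal orbit, $X$ is a product $K/M\times W$ and $X^{T_0}$ is
$(K/M)^C\times W$. So the principal points of $X'$ map to an open and closed
subset of the connected space of principal orbits, and this map is open. The
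image is non-empty by Lemma \ref{lem:principal}. Hence the $K$-translates of good
points are dense in $X$.

The isotropy subalgebras at nearby points of $D$ are the $\Ad(g)\h$ with $g$ near
$e$. So we can change the principal point $x\in D$, with $\h=\g_x$, in such a way
that $y=e\wt H$ is good.

\textit{Step 2: a dimension count.} No root of $L$ is trivial on $T_0$, and
$y\in(U_P\cap G')\Sigma$. Hence $\fb'\cap\wt\h=\ft_0$, and
\[
\dim_\C\fb'\cdot x=\dim_\C\fu'+\dim_\C\ft-\dim_\C(\ft_0\cap\h).
\]
Apply Lemma \ref{lem:levi} to $\xi=\xi(y)$. The centralizer $\fk'_\xi$ is a
Cartan subalgebra of $\fk'$, and its complexification contains $\ft_0$. Therefore
\begin{gather*}
\dim_\R E'-\dim_\R R'=2\dim_\C\fu',\\
\dim_\C(R'+JR')\le\dim_\C\ft-\dim_\C(\ft_0\cap\h).
\end{gather*}
The lemma now gives $\fb'\cdot x=(\g/\h)'$. Finally, $T_0$ acts trivially on
$\g/(\fb+\wt\h)$ by Fact \ref{fact:LST}, and also on $\wt\h/\h$. So it acts
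trivially on $\g/(\fb+\h)$, and $\g/\h=\fb\cdot x+(\g/\h)'=\fb\cdot x$.
\end{proof}

\subsection{A condition on the orbits}

For a $G$-manifold $D$ we consider the following condition.
\begin{enumerate}
\item[(M)] Every $G$-orbit $Z$ is spherical, and $V_x$ is a spherical
$K_x^\circ$-module at the principal points $x$ of $Z$.
\end{enumerate}
It suffices to check the second part at one principal point of each $Z$, since
the type of the module is locally constant there.

\begin{proposition}
\label{prop:M}
A $G$-manifold with a strongly visible $K$-action satisfies \textup{(M)}.
\end{proposition}

\begin{proof}
The map $\sigma$ preserves each $G$-orbit. Orbits are weakly embedded
submanifolds, so its restriction is anti-holomorphic. Apply Theorem
\ref{thm:spherical} to the orbit and Lemma \ref{lem:normal} to $D$.
\end{proof}

\section{Algebraic models}
\label{sec:model}

This section proves:

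\begin{theorem}
\label{thm:model}
A $G$-manifold $D$ satisfying \textup{(M)} has a presentation. If $D$ is compact,
$Y$ is of finite type.
\end{theorem}

\subsection{The open orbit}

At a principal point of $D$, the module $V_x$ is trivial and spherical, hence
zero. So there is an open orbit $D_0=G/H$. We take its base point $x_0$ to be
adapted. Let $\ol H$ be the Zariski closure of $H$. It normalizes $\h$, so
$[\ol H,\ol H]\subset H$ by Lemma \ref{lem:subgroup}.

The closed complex subgroup $H/[\ol H,\ol H]$ of the commutative group
$\ol H/[\ol H,\ol H]$ contains a largest algebraic subgroup. This is the product
of its largest unipotent algebraic subgroup and the complexification of its
largest compact subgroup. Let $H_1\subset H$ be the preimage, and put
\[
A=\ol H/H_1,\qquad\Gamma=H/H_1,\qquad Y_0=G/H_1 .
\]
We write $A=A_s\times A_u$ for the diagonalizable and unipotent parts, and $A_c$
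for the maximal compact subgroup. The group $\Gamma$ is Zariski dense and
contains no non-trivial algebraic subgroup. In particular
\begin{equation}
\label{eq:gamma}
\Gamma\cap A_c=\{1\},\qquad\Lie\Gamma\cap\fa_u=0 .
\end{equation}

The group $A$ acts on $Y_0$ and $D_0$ by $\alpha\cdot gH_1=g\alpha^{-1}H_1$. The
projection $q:Y_0\to D_0$ is a principal $\Gamma$-bundle. Put
$\wh B=B\times A$ and $\wh K=K\times A_c$. The open $\wh B$-orbit $Y_B$ of $Y_0$
is the preimage of the open $B$-orbit of $G/\ol H$, and both orbits are affine.
We have
\[
Y_B=\wh B/B_0,\qquad B_0=\{(b,bH_1):b\in B\cap\ol H\}.
\]
The isotropy group of $x_0$ in $\wh B$ is $B_0\Gamma$.

\subsection{Extension of the action of $A$}

\begin{lemma}
\label{lem:extension}
The action of $A$ on $D_0$ extends holomorphically to $D$ and preserves each
$G$-orbit.
\end{lemma}

\begin{proof}
Let $\zeta$ be a $G$-invariant holomorphic vector field on $D_0$. Let $\Delta$ be
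a component of $D\setminus D_0$ of codimension one. At a principal point $x$ of
the smooth part of $\Delta$, the subspace $T_x\Delta/\g\cdot x$ of $V_x$ is fixed
by $K_x$. So it is zero by (M). Thus $\Delta$ has an open orbit $Z$, whose
complement in $\Delta$ is a proper analytic subset.

Take $x\in Z$ adapted. By (M), a circle in $K_x\cap T$ acts non-trivially on the
line $V_x$. Choose a disc transversal to $Z$ at $x$ on which the circle acts
linearly, and trivialize $TD$ over it equivariantly. The components of $\zeta$ on
the punctured disc are then Laurent monomials. By $G$-invariance, $\zeta$ is
meromorphic along $Z$.

In coordinates $(z,y)$ with $Z=\{z=0\}$, write the leading term of $\zeta$ as
\[
\zeta_0=z^{-m}\Bigl(f(y)\,z\partial_z+\sum f_j(y)\,\partial_{y_j}\Bigr).
\]
It is a $G$-invariant vector field on the complement of the zero section in the
normal bundle of $Z$. This complement is homogeneous and spherical, because
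$B\cdot x$ is open in $Z$ and $B_x$ acts transitively on $V_x\setminus\{0\}$. By
Lemma \ref{lem:subgroup}, $\zeta_0$ commutes with the Euler field $z\partial_z$.
So $m=0$, and $\zeta$ is holomorphic along $Z$. By Hartogs' theorem it extends to
$D$.

The image of $\zeta(x)$ in $V_x$ is fixed by $K_x$. By (M) and invariance,
$\zeta$ is therefore tangent to all $G$-orbits. An invariant vector field on a
homogeneous space is complete, so $\zeta$ is complete. Since
$A/\Gamma=\ol H/H$ is connected, the lemma follows.
\end{proof}

\subsection{Affine charts}

Let $Z$ be a $G$-orbit and $x\in Z$ an adapted point, with associated groups
$P$, $L$, $L_0$. Put $M=\wh K_x$ and $V=V_x$. If $(k,\alpha)\in M$, then $k$
normalizes $\g_x$, so $k\in L_0$. Hence
\[
[L,L]\subset M_\C\subset L\times A_s .
\]
By (M), $V$ is a spherical $M^\circ$-module.

Linearization gives an $M$-equivariant holomorphic embedding $j$ of a ball in $V$
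into $D$, transversal to $Z$ at $j(0)=x$. A ball is orbitally convex, and this
one meets every $M_\C$-orbit. So $j$ extends to an $M_\C$-equivariant holomorphic
map $V\to D$ \cite[\S1]{Sj}. Define
\[
\cA_Z=(P\times A)\times_{M_\C}V,\qquad c:\cA_Z\to D,\quad[p,v]\mapsto p\cdot j(v).
\]
The variety $\cA_Z$ is smooth and affine, and has a dense open $\wh B$-orbit
$\cA_Z^B$. The map $c$ is a submersion along the zero section. It is then a
submersion everywhere, because every closed $(P\times A)$-stable subset which is
non-empty meets the zero section.

\begin{lemma}
\label{lem:chart}
There is a $\wh B$-equivariant isomorphism $\cA_Z^B\simeq Y_B$ under which $c$
becomes $q$. The group $\Gamma$ acts freely on $\cA_Z$, and
$c^{-1}(q(Y_B))=\cA_Z^B$.
\end{lemma}

\begin{proof}
Choose $a\in\cA_Z^B$ with $c(a)=x_0$. Its isotropy group $\wh B_a$ is algebraic
and lies in $B_0\Gamma$. Its image under the algebraic homomorphism
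$(b,\alpha)\mapsto(bH_1)^{-1}\alpha$ is an algebraic subgroup of $\Gamma$, hence
trivial. So $\wh B_a\subset B_0$. To prove equality, we compute the principal
isotropy group $M_*$ of $\wh K$ on $D$ in two ways.

By Lemma \ref{lem:subgroup}(3), the slice representation of $M$ at $x$ is the sum
of $V$ and a trivial module. So $M_*$ is the principal isotropy group of $M$ on
$V$. Embed $A_s$ in a torus $\wt A$. Then $M_*$ is also the principal isotropy
group of the compact form of $L\times\wt A$ on the spherical variety
$(L\times\wt A)\times_{M_\C}V$. The generic isotropy group of the Borel subgroup
on this variety is isomorphic to $\wh B_a$. By Lemma \ref{lem:principal} and
\eqref{eq:borel}, the group $\wh B_a$ has dimension
$\frac12(\dim M_*+\operatorname{rank}M_*)$ and has as many components as $M_*$.

For the orbit $D_0$, the same description of the slice representation shows that
$x_0$ is principal for $\wh K$. By \eqref{eq:gamma},
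$M_*\simeq\wh K_{x_0}\simeq K\cap\ol H$. Let $L_1=L_0\cap\ol H$, with $L_0$ now
taken for $D_0$. Then $K\cap\ol H=K\cap L_1$ and
$B_0\simeq B\cap\ol H=B\cap L_1$. By \eqref{eq:borel}, $B_0$ has the same
dimension and number of components as $\wh B_a$. Hence $\wh B_a=B_0$.

Suppose that $\gamma\in\Gamma$ fixes a point of $\cA_Z$. Then $\gamma\in M_\C$.
It acts trivially on $D$, hence on $V$, hence on $\cA_Z$. So
$\gamma\in B_0\cap A=\{1\}$. By dimension, the kernel of $dc$ is now everywhere
tangent to the $\Gamma$-orbits. A point over $q(Y_B)$ therefore has an open
$\wh B$-orbit.
\end{proof}

By a \textit{chart} we mean a translate $\cA=g\cA_Z$, $g\in G$. This is the
$A$-variety $\cA_Z$ with the map $g\circ c$ to $D$, and with its open subset
$\cA^B$ identified with $gY_B\subset Y_0$. The images of the charts cover $D$.

\subsection{Gluing}

\begin{lemma}
\label{lem:glue}
Let $W$ be a smooth irreducible variety and $\beta:W\dashrightarrow Y_0$ a
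dominant rational map. Assume that $q\circ\beta$ extends to a holomorphic map
$f:W\to D$. Let $(\cA,c)$ be a chart, and let $f(w)=c(a)$. Then
$\beta:W\dashrightarrow\cA$ is regular at $w$, and $\beta(w)\in\Gamma\cdot a$.
\end{lemma}

\begin{proof}
Since $c$ is a submersion, there is a holomorphic map $\varphi:\Omega\to\cA$, on
a ball $\Omega$ around $w$, with $\varphi(w)=a$ and $c\varphi=f$. Outside a
proper analytic subset $\Delta\subset\Omega$, the map $\beta$ is regular with
values in $\cA^B$. There $\varphi$ also takes values in $\cA^B$, by Lemma
\ref{lem:chart}. So $\beta=\gamma\cdot\varphi$ with a holomorphic map
$\gamma:\Omega\setminus\Delta\to\Gamma$.

Let $\chi$ be an algebraic character of $A$. The affine variety $\cA^B$ is a
principal $A$-bundle over an open subset of $G/\ol H$. Hence
$(y,\alpha y)\mapsto\chi(\alpha)$ is a regular function on a closed subvariety of
$\cA^B\times\cA^B$. It is the restriction of some $\sum f_j\otimes g_j$. Thus
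\[
\chi\circ\gamma=\sum(f_j\circ\varphi)(g_j\circ\beta)
\]
is meromorphic on $\Omega$.

By \eqref{eq:gamma}, $\exp:\Lie\Gamma\to\Gamma^\circ$ is an isomorphism. As
$\Omega\setminus\Delta$ is connected, $\gamma=\gamma_0\exp\eta$ with a constant
$\gamma_0$ and a holomorphic map $\eta$. The meromorphic function
$\chi\circ\gamma$ has a single-valued logarithm outside $\Delta$. So it has
neither zeros nor poles, and $d\chi(\eta)$ extends holomorphically to $\Omega$.
By \eqref{eq:gamma} again, the $d\chi$ separate the points of $\Lie\Gamma$. Hence
$\gamma$ extends to $\Omega$. The rational map $\beta=\gamma\cdot\varphi$ is then
holomorphic at $w$, and therefore regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $(\cA_1,c_1)$ and $(\cA_2,c_2)$ be charts. By Lemma \ref{lem:glue}, the
birational map $\cA_1\dashrightarrow\cA_2$ is regular on
$c_1^{-1}(c_2(\cA_2))$. By continuity it is regular nowhere else. So this set is
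Zariski open, and it is mapped isomorphically onto $c_2^{-1}(c_1(\cA_1))$. Glue
the charts along these isomorphisms. We obtain a smooth irreducible $Y$, locally
of finite type, with an $A$-action and a surjective submersion $\pi:Y\to D$.

Lemma \ref{lem:glue} with $W=\cA$ shows that the fibers of $\pi$ are
$\Gamma$-orbits. The action is free and $\pi$ has local sections. So $\pi$ is a
principal $\Gamma$-bundle. In particular $Y$ is Hausdorff, hence separated, and
$\Gamma$ acts properly. Lemma \ref{lem:glue} with $W=G\times\cA$ shows that $G$
acts algebraically on $Y$. With $W=Y_0$ it identifies $Y_0$ with
$\pi^{-1}(D_0)$. This proves (P.1)--(P.3). If $D$ is compact, finitely many
charts cover it, and they cover $Y$.
\end{proof}

\section{Compact manifolds}
\label{sec:compact}

\subsection{Proof of Theorem \ref{thm:structure}}

By Proposition \ref{prop:M} and Theorem \ref{thm:model}, it remains to prove the
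following.

\begin{proposition}
\label{prop:diag}
If $D$ is compact and satisfies \textup{(M)}, then $A$ is diagonalizable.
\end{proposition}

\begin{proof}
Suppose that $\psi:A\to\C$ is a non-zero additive algebraic character. It is
trivial on reductive subgroups. So $[(p,\alpha),v]\mapsto\psi(\alpha)$ is a
regular function on $\cA_Z$. After adding constants, these functions agree on
$Y_B$. They define a rational function $w$ on $Y$ with
$w(\alpha y)=w(y)+\psi(\alpha)$. It is regular on $Y'=\bigcup_Z\cA_Z$, and $Y'$
meets every $G$-orbit.

Let $\ol X$ be a smooth complete toroidal embedding of $X=G/\ol H$, and let $\cU$
be as in Fact \ref{fact:LST}. The function $\phi(g,y)=w(g^{-1}y)-w(y)$ is
$A$-invariant, so it is a rational function on $G\times\ol X$. We claim that it
is regular on $\{(g,x):x\in\cU\cap g\cU\}$. This is clear for $x\in X$. So it
suffices to exclude a pole along $G\times\Delta$, for a $G$-stable prime divisor
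$\Delta$.

Let $x_n\in X$ converge to a point $x$ of the open orbit of $\Delta$. Since
$Y/\Gamma$ is compact, a subsequence has lifts $y_n\in Y_0$ converging to some
$y\in Y$. For generic $(g,h)\in G\times G$, both $hy$ and $g^{-1}hy$ lie in $Y'$.
So $\phi(g,hx_n)$ has a finite limit. As $(g,hx)$ is a generic point of
$G\times\Delta$, there is no pole.

The differences $g\cdot w-g'\cdot w$ thus form a cocycle for the covering of
$\ol X$ by the sets $g\cU$. Since $\ol X$ is smooth, complete and rational,
$H^1(\ol X,\mathcal O)=0$. So there is $w'\in w+\C(X)$ such that $w'-g\cdot w$ is
regular on $g\cU$ for all $g$. Then $g\cdot w'-w'$ is regular on $\ol X$, hence
constant. It is an additive character of the reductive group $G$, hence zero.
Thus $w'$ is constant on the $G$-orbit $Y_0$. This contradicts
$w'(\alpha y)=w'(y)+\psi(\alpha)$.
\end{proof}

\subsection{Colored fans}

Let $A$ be a diagonalizable group of $G$-automorphisms of a spherical
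$(G\times A^\circ)$-variety $Y$. Let $\cV$ be the real valuation cone, and
$|\cF|\subset\cV$ the part covered by the colored fan. The vector space $A/A_c$
is embedded in $\cV\cap(-\cV)$. Let $\Gamma\subset A$ be a closed subgroup with
$\Gamma\cap A_c=\{1\}$, and let $E_\Gamma$ be the span of its image in $A/A_c$.
For tori, the following criterion goes back to \cite{Is}.

\begin{proposition}
\label{prop:fan}
The group $\Gamma$ acts freely and properly on $Y$ with compact quotient if and
only if the projection $|\cF|\to\cV/E_\Gamma$ is bijective.
\end{proposition}

\begin{proof}
A proper action of $\Gamma$ is free. Both $\Gamma$ and $\exp E_\Gamma$ are closed
and cocompact in $A_c\exp E_\Gamma$. So we may test properness and cocompactness
on $E_\Gamma$. These two properties are unchanged under proper surjective
equivariant maps.

Choose a smooth complete toroidal embedding $\ol Y$ of the open orbit with an
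open subset $\wt Y$ mapping properly onto $Y$. The fan of $\wt Y$ has support
$|\cF|$. Parametrize the positive real part of the torus $\Sigma$ by
$v\mapsto y(v)$, so that $y(tv)$ converges in $\ol\Sigma$ as $t\to+\infty$ for
$v\in\cV$. The closure $C$ of $y(\cV)$ is compact. Each compact subset of
$\ol\Sigma$ lies in the translate of $C$ by a compact subset of the torus. The
translates of $\cU$ cover $\ol Y$. Hence $\ol Y=\Omega\cdot C$ for a compact
$\Omega\subset G\times A^\circ$, as in \cite{KKSS}. The map
$\Omega\times(C\cap\wt Y)\to\wt Y$ is proper, surjective and
$E_\Gamma$-equivariant. So we may replace $Y$ by $C\cap\wt Y$.

For $W\subset\cV$, the set $y(W)$ is relatively compact in $C\cap\wt Y$ exactly
when $W$ stays at bounded distance from $|\cF|$. Now $|\cF|$ is a finite union of
polyhedral cones. So the action is proper if and only if
$(|\cF|-|\cF|)\cap E_\Gamma=0$. In that case it is cocompact if and only if
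$|\cF|+E_\Gamma=\cV$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:algebraic}}

If $\chi(D)\ne0$, then $T\cap K$ has a fixed point, and hence so does $T$. This
is all that we use.

\begin{lemma}
\label{lem:fixed}
If $D$ is compact, satisfies \textup{(M)} and has a $T$-fixed point $x$, then
$A$ is trivial. Hence $D=Y$ is a complete spherical $G$-variety.
\end{lemma}

\begin{proof}
The $T$-fixed points are isolated in $G\cdot x$. So $A^\circ$ fixes $x$, by Lemma
\ref{lem:extension}. The compact torus $A_c^\circ$ acts on the fiber
$\pi^{-1}(x)$ through a homomorphism to $\Gamma$, which is trivial by
\eqref{eq:gamma}. By Proposition \ref{prop:diag}, $A^\circ$ acts trivially on the
fiber. As $\Gamma$ acts freely, $\Gamma\cap A^\circ=\{1\}$. So $\Gamma$ is
finite, hence trivial, and so is its Zariski closure $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
We verify (M), first on a blow-up of $D$. Let $D_0$ be the open orbit and
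$D_0\to X$ the map $x\mapsto\g_x$. Let $\ol X$ be a smooth projective toroidal
embedding of $X$. The map $D\dashrightarrow\ol X$ is meromorphic, since the map
to the Grassmannian is given by minors of holomorphic vector fields.

Functorial principalization of the base ideal \cite{Wl} gives a $G$-manifold
$\wt D\supset D_0$ and an equivariant holomorphic map $p:\wt D\to\ol X$. Here
$\wt D$ comes from $D$ by blowing up smooth $G$-stable centers. Each blow-up
keeps a $T$-fixed point, since its fibers are projective spaces with linear
action. With the notation of Fact \ref{fact:LST},
\[
p^{-1}(\cU)=U_P\times\Theta,\qquad\Theta:=p^{-1}(\ol\Sigma).
\]
The manifold $\Theta$ is connected, proper over $\ol\Sigma$, and meets every
$G$-orbit. By Lemma \ref{lem:subgroup}, $\Theta\cap D_0$ is an open $T$-orbit and
$[L,L]$ acts trivially on $\Theta$.

\textit{Step 1: $T$ has a fixed point in $\Theta$.} Consider the points
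$s\in\Theta$ whose isotropy group in $T$ has the same identity component $T_1$ as
that of $p(s)$. Such points exist. Indeed, let $x\in\wt D$ be $T$-fixed, and
choose $g$ with $gp(x)\in\ol\Sigma$. The isotropy group of $gp(x)$ in $G$
contains the maximal torus $gTg^{-1}$. After changing $g$, this torus contains
$T_1$, and $s=gx$ will do.

Choose such an $s$ with $T_1$ of largest dimension, and put $O=T\cdot p(s)$.
Since $T$ has a dense orbit in $\Theta$, linearization shows that $T_1$ has an
open orbit in $T_s\Theta/\ft\cdot s$. So $T\cdot s$ is open in the component $W$
of $\Theta^{T_1}$ through $s$. Thus $W\to\ol O$ is proper and surjective, and
$\dim W=\dim O$. If $O$ is not a point, then $\ol O$ contains an orbit $O'$ of
codimension one, because all maximal cones of $\ol\Sigma$ have full dimension.
The fibers of $W$ over $O'$ are finite, by homogeneity and dimension. Their
points contradict the choice of $s$. Hence $T_1=T$.

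\textit{Step 2: $\Theta$ is a toric variety.} This is a relative form of the
argument in \cite{IK}. At a fixed point $s$, the torus $T$ has an open orbit in
$T_s\Theta$. Linearization extends to an equivariant local biholomorphism
$T_s\Theta\to\Theta$. Since $T$ acts on both sides with the same kernel, this map
is injective on the open orbit, hence everywhere. There are finitely many fixed
points, since they are isolated and lie in finitely many compact fibers. The
union $\Theta_1$ of these affine spaces is a smooth toric variety. Its fan lies
in the preimage $\wt\cV$ of the valuation cone.

Suppose that the fan does not cover $\wt\cV$. Then some facet $\rho$ belongs to
only one maximal cone and meets the interior of $\wt\cV$. The corresponding
affine line in $\Theta_1$ is mapped into a complete orbit closure of $\ol\Sigma$.
So the component containing this line, of the fixed locus of the subtorus
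attached to $\rho$, is a compact curve. It has a non-trivial $T$-action with a
fixed point, so it is $\mathbb P^1$. Its other fixed point gives a second maximal
cone containing $\rho$, a contradiction. Therefore $\Theta_1\to\ol\Sigma$ is
proper, and $\Theta_1=\Theta$.

\textit{Step 3: $\wt D$ is algebraic.} The components of $\wt D\setminus D_0$ are
$G$-stable, and they cut out the toric boundary divisors of $\Theta$. So a
$G$-orbit $Z$ meets $\Theta$ in a single $T$-orbit, and $Z$ is spherical. For
$s\in Z\cap\Theta$, the module $V_s=T_s\Theta/\ft\cdot s$ is spherical for the
torus $(K_s\cap T)^\circ$, hence for $K_s^\circ$. As in Lemma
\ref{lem:principal}(1), $K\cdot(Z\cap\Theta)$ has interior points in $Z$. So $s$
can be taken principal. Thus $\wt D$ satisfies (M). By Lemma \ref{lem:fixed} it
is a complete spherical variety.

\textit{Step 4: descent to $D$.} Every orbit $Z\subset D$ is the image of an
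orbit of $\wt D$, so it is spherical. Let $x\in Z$ be adapted. The fiber of
$\wt D$ over $x$ is a compact analytic subset, hence algebraic. So its stabilizer
$G_x$ is algebraic. Then $P_x=L_x$ is an algebraic group between $[L,L]$ and $L$,
and it is the complexification of $K_x$. Linearization gives an equivariant map
$P\times_{L_x}V_x\to D$, defined and locally biholomorphic near $[e,0]$. Since
$B$ has a dense orbit in $D$, the group $B\cap L_x$ has an open orbit in $V_x$.
Thus $D$ satisfies (M), and Lemma \ref{lem:fixed} applies.
\end{proof}

\section{Real structures}
\label{sec:real}

\subsection{Proof of Theorem \ref{thm:real}}

The degeneration below is close to an argument of Akhiezer--Vinberg \cite{AV}.
For projective $D$, the existence of real points in all orbits is related to the
convexity theorem of O'Shea--Sjamaar \cite{OS}.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\g_\R=\fk_\R+\fp_\R$ be the Cartan decomposition of the normal real form,
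with $\fk=\fk_\R+i\fp_\R$. The submanifold $D^\sigma$ is totally real of maximal
dimension, so it lies in no proper analytic subset. Choose $x\in D^\sigma$ with
$\fb\cdot x=T_xD$. Then $\fb_\R+(\g_x)_\R=\g_\R$.

The subspace $\fb_\R$ is a limit of subspaces $\Ad(a)^{-1}\fp_\R$ with
$a\in\exp\ft_\R$. By analyticity, $\fp_\R+\Ad(a)(\g_x)_\R=\g_\R$ for some $a$
arbitrarily near $e$. Replacing $x$ by $a\cdot x$, we get
$\fp_\R\cdot x=T_xD^\sigma$. Hence $T_xD=T_xD^\sigma+\fk\cdot x$, and
$K\cdot D^\sigma$ has interior points.

Now let the compact group $K\rtimes\langle\sigma\rangle$ act on $D$. One of its
principal points lies in $K\cdot D^\sigma$. So the principal isotropy group
contains a conjugate of $\sigma$, and then every isotropy group does. Every
conjugate of $\sigma$ has the form $k\sigma k^{-1}$ with $k\in K$. This proves
\eqref{V1} for $S=D^\sigma$. Condition \eqref{S1} is clear, and \eqref{S2}
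follows from $\sigma(k\cdot s)=\wt\sigma(k)\cdot s$.

A presentation defined over $\R$ makes $Y/\Gamma$ a spherical manifold with a
normal real structure. So the action on it is strongly visible. Conversely, let a
$G$-manifold $D$ be strongly visible with respect to a normal real structure
$\sigma$. Take the presentation of Section \ref{sec:model}, and move the base
point of $D_0$ into $D^\sigma$. Then $H$, $\ol H$ and $H_1$ are
$\wt\sigma$-stable. We obtain real structures on $A$ and on $Y_0$, with $\Gamma$
stable and with a real point. Lemma \ref{lem:glue}, applied to the complex
conjugates of the charts, extends the real structure of $Y_0$ to $Y$.
\end{proof}

For a spherical nilpotent orbit $\mathcal O$, the theorem shows that
$\mathcal O\cap\g_\R$ is a slice. This gives the strong visibility proved in
\cite{Sa} without case-by-case analysis, though with a larger slice.

\subsection{Proof of Corollary \ref{cor:equivalent}}

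\begin{proof}[Proof of Corollary \ref{cor:equivalent}]
The implication (i) $\Rightarrow$ (ii) is trivial. Theorems \ref{thm:spherical}
and \ref{thm:algebraic} give (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). By
Theorem \ref{thm:real}, it remains to find a normal real structure on a smooth
spherical variety $D$. This belongs to the theory of equivariant models
\cite{Bo,BG}, and we recall the argument.

The open orbit $X$ and its conjugate by $\wt\sigma$ have the same weight lattice,
valuation cone and colors. By Losev's uniqueness theorem \cite{Lo} (see also
\cite{Bo}), every bijection of colors respecting these data comes from an
equivariant isomorphism. So $X$ has an anti-holomorphic automorphism $\mu$,
compatible with $\wt\sigma$, which preserves each color.

The quotient of the open $B$-orbit by $U$ is a torus, on which $\mu$ acts by
$t\mapsto c\,\ol t$ for some $c$. The $G$-automorphisms of $X$ form an algebraic
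group of translations of this torus. It contains $\mu^2=c\,\ol c$, so its
identity component contains the positive square root $|c|$. Replacing $\mu$ by
$|c|^{-1}\mu$, we may assume that $c$ is unitary. Then $\mu^2=1$, and $\mu$ fixes
a unitary square root of $c$. The $U$-orbit above this point is an affine space,
so the involution $\mu$ has a fixed point in it. Finally, $\mu$ preserves the
colored fan, and so extends to $D$.
\end{proof}

\subsection{Examples}

\begin{example}
\label{ex:CE}
Let $K=U(2)$ act diagonally on $Y=(\C^2\setminus\{0\})^2$. Let $A=(\C^\times)^2$
act by scalars on the two factors, and put $\Gamma=\{(e^t,e^{it}):t\in\C\}$. The
group $B$ has an open orbit in $\mathbb P^1\times\mathbb P^1$, and the center of
$G$ together with $\Gamma$ generates $A$. So (P.3) holds. The involution
$(z,w)\mapsto(\ol w,\ol z)$ normalizes $\Gamma$ and has fixed points. By Theorem
\ref{thm:real}, $K$ acts strongly visibly on $Y/\Gamma\simeq S^3\times S^3$. This
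manifold is simply connected and not K\"ahler.
\end{example}

\begin{example}
\label{ex:whittaker}
Let $H_0$ be a $\wt\sigma$-stable spherical algebraic subgroup of a reductive
group $G_1$, and $\psi:H_0\to\C$ a non-zero additive character defined over $\R$.
For instance, take a maximal unipotent subgroup with the Whittaker character
attached to the principal nilpotent orbit. Put
\[
G=G_1\times\C^\times,\qquad H=\{(h,e^{\psi(h)}):h\in H_0\}.
\]
Then $G/H$ is spherical and has a normal real structure. So $K$ acts strongly
visibly on it, although $H$ is not algebraic. Here $A=\C\times\C^\times$ and
$\Gamma$ is the graph of the exponential function. By Proposition
\ref{prop:diag}, $G/H$ is not the open orbit of any compact strongly visible
manifold.
\end{example}

\begin{example}
\label{ex:serre}
The universal vector extension of an elliptic curve is biholomorphic to
$G=(\C^\times)^2$ (Serre's example). It is compactified to a ruled surface $D$ by
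adding a section, on which the compact torus $K$ acts simply transitively. The
action is strongly visible on the open orbit. Along the section, $V_x$ is a
trivial module of dimension one. By Lemma \ref{lem:normal}, the action on $D$ is
not strongly visible. So the two definitions of Section \ref{sec:intro} can
differ when $\chi(D)=0$.
\end{example}

\end{document}
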